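\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
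\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Knum}{K_{\mathrm{num}}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Polarized noncommutative Calabi--Yau varieties]{Non-separatedness of the moduli of polarized noncommutative Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Matsusaka--Mumford theorem fails for Calabi--Yau categories polarized by Bridgeland stability conditions, in every dimension at least four. More precisely, we construct a smooth projective Calabi--Yau family over a curve with two relative stability conditions that agree away from one point, but whose fibers at that point are not related by any autoequivalence. Consequently, polarized noncommutative Calabi--Yau varieties of these dimensions have no separated coarse moduli space.
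\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\emph{The ground field is $\C$, and functors between derived categories are derived.}

\section{Introduction}

Polarized Calabi--Yau varieties have separated moduli because of the Matsusaka--Mumford theorem \cite{MM64}: a family over a punctured curve has at most one smooth polarized limit. For a noncommutative variety, that is, a smooth and proper dg category, the role of the ample class is played by a Bridgeland stability condition \cite{Bri07,KS08}. Families of stability conditions were defined in \cite{BLM21}, and Bayer and Macr\`i raised the problem of constructing moduli spaces of polarized noncommutative varieties \cite{BM23}. In the Calabi--Yau case, the moduli functor is
\[
\fM_n(S)=\left\{
\begin{tabular}{c}
smooth proper $S$-linear categories with connected\\
$n$-Calabi--Yau fibers, with a polarization over $S$
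\end{tabular}
\right\}\Big/\simeq .
\]
Polarizations are recalled in Definition \ref{d-pol}, and an isomorphism is an $S$-linear equivalence that identifies the slicings and the central charges. The \emph{noncommutative Matsusaka--Mumford problem} asks whether $\fM_n$ is separated, as its commutative counterpart is.

\subsection{Main theorems}

We show that the answer is negative for all $n\geq 4$. The two limits that we construct are distinguished by the \emph{systole} (see \cite{Fan22})
\[
\sys(\sigma):=\inf\{|Z(E)| : E\neq 0 \text{ is $\sigma$-semistable}\},
\]
which is an isomorphism invariant of a polarized category.

\begin{thm}\label{t-main}
For every $n\geq 4$, there is a smooth projective family $\cX\to B$ of $n$-dimensional varieties with trivial canonical bundle, over a smooth pointed curve $0\in B$, with the following property. For every $\lambda>1$, there are polarizations $\sigma$ and $\sigma'$ of $\Db(\cX)$ over $B$ such that
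\begin{enumerate}
\item $\sigma$ and $\sigma'$ have the same central charge on every fiber;
\item $\sigma_s=\sigma'_s$ for every point $s\in B\setminus 0$; and
\item $\sys(\sigma'_0)\geq \lambda\cdot\sys(\sigma_0)>0$.
\end{enumerate}
No autoequivalence of $\Db(X_0)$ takes $\sigma_0$ to $\sigma'_0$, even up to the action of $\C$ on stability conditions. If $n$ is even, the fibers satisfy $H^j(X_s,\cO_{X_s})=0$ for $0<j<n$.
\end{thm}

\begin{cor}\label{c-main}
Let $n\geq 4$. No natural transformation from $\fM_n$ to a separated algebraic space is injective on $\C$-points. In particular, $\fM_n$ has no separated coarse moduli space. The same holds for the subfunctor of derived categories of smooth projective families.
\end{cor}

The usual additional hypotheses do not remove the example. On every closed fiber, both stability conditions satisfy the support property for the full numerical Grothendieck group and the mass-Hom bound of \cite{HLR25}. The example survives small changes of the central charge (Remark \ref{r-perturb}), and in even dimension it cannot be absorbed by S-equivalence (Remark \ref{r-good}).

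\medskip

Let us compare Theorem \ref{t-main} with earlier work. On an elliptic curve, and in the distinguished component of the stability manifold of a K3 surface, two stability conditions with the same central charge differ by an autoequivalence \cite{Bri07,Bri08}. So no such example exists there. It is also well known that a family can have an autoequivalence which is trivial away from the central fiber. Squares of spherical twists on K3 surfaces arise in this way, as do the $\bP$-twists of Huybrechts and Thomas \cite{HT06}. Such autoequivalences give different extensions of one stability condition, but the extensions are isomorphic, so they do not bear on the separatedness of $\fM_n$. The new point in Theorem \ref{t-main} is that the limits are not isomorphic.

Our starting point is Li's construction of stability conditions on all smooth projective varieties \cite{Li26}, which was extended to families in \cite{LLL26}. That construction pulls back stability conditions along finite morphisms, using a criterion of Polishchuk \cite{Pol07}. We need a version for small contractions, where the criterion holds only up to a small error.

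We do not decide the problem for $n=3$, or for general $2$-Calabi--Yau categories.

\subsection{Sketch of the proof}

Suppose $n=2\ell$ with $\ell\geq 2$. Let $\pi\colon W\to Y\subset\bP^r$ be a small resolution of the projective cone over $\bP^\ell\times\bP^\ell$. The family $\cX$ is a pencil of anticanonical divisors in $W$. Its central fiber is smooth and contains the exceptional $\bP^\ell$, while the other fibers avoid it.

To a relative tilting bundle $M$ on $W$ we attach the functor $F_M=\pi_*(M^\vee\otimes-)$. In Section \ref{s-tilting}, we start from a stability condition $\tau$ on $\bP^r$ that is almost invariant under $\cO(1)$. We construct a stability condition on $W$ whose central charge is exactly $Z_\tau\circ F_M$, and whose phases are computed by $F_M$ up to a small error. In Section \ref{s-family}, we restrict it to a polarization of the pencil.

In Section \ref{s-proof}, we use the exact sequence
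\begin{equation}\label{e-koszul}
0\to\cO\to V\otimes\cO(1)\to{\textstyle\bigwedge^2}V\otimes\cO(2)\to{\textstyle\bigwedge^2}T_{\bP^\ell}\to 0
\end{equation}
on $\bP^\ell=\bP(V)$ to write down two tilting bundles $M$ and $M'$ with the same class in $K_0(W)$. They give the same central charge. On the fibers where $\pi$ is an embedding, the two slicings are close, and therefore equal. On the central fiber, the systole detects the smallest multiplicity of a summand of the tilting bundle. We arrange that this is $1$ for $M$ and very large for $M'$.

The local versions of these tilting bundles on $T^*\bP^\ell$ appear in work of Hara \cite{Har17}, who factors a $\bP$-twist into $2\ell$ mutations. Passing from $M$ to $M'$ takes two mutations. We do not use this in the proof, but it explains the difference between K3 surfaces, where $\ell=1$, and higher dimensions.

\section{Preliminaries}

\subsection{Stability conditions}

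We refer to \cite{Bri07} for the basic notions. Let $\sigma=(\cP_\sigma,Z_\sigma)$ be a pre-stability condition. For $E\neq0$, we write $\phi^+_\sigma(E)$ and $\phi^-_\sigma(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors $E_j$ of $E$, and set $\mass_\sigma(E)=\sum_j|Z_\sigma(E_j)|$. The distance between two slicings is
\[
d(\sigma,\tau)=\sup_{E\neq0}\max\big\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|\big\}.
\]
Since $\cP(<\phi)$ is the right orthogonal of $\cP(\geq\phi)$, the distance can be computed from $\phi^-$ alone. We will use the following facts.
\begin{itemize}
\item If $Z_\sigma=Z_\tau$ and $d(\sigma,\tau)<1$, then $\sigma=\tau$ \cite[Lem.~6.4]{Bri07}.
\item Mass is additive on direct sums and subadditive on exact triangles \cite[Prop.~3.3]{Ike21}.
\item If $E\in\cP_\sigma[\phi-\frac13,\phi+\frac13]$, then projection to the ray of phase $\phi$ gives
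\begin{equation}\label{e-thin}
\mass_\sigma(E)\leq 2|Z_\sigma(E)|.
\end{equation}
\end{itemize}

\begin{defn}\label{d-adm}
Let $X$ be a smooth projective variety. A pre-stability condition $\sigma$ on $\Db(X)$ is \emph{admissible} if
\begin{enumerate}
\item $Z_\sigma$ factors through $\Knum(X)$ and takes values in $\Q(i)$, and
\item $\sigma$ has a \emph{mass-Hom bound}: for every $G$ there is a constant $c_G$ such that $\dim\Hom(G,E)\leq c_G\mass_\sigma(E)$ for all $E$.
\end{enumerate}
\end{defn}

It suffices to check (2) for semistable $E$, and for $G$ in a set of classical generators. An admissible $\sigma$ has the support property for $\Knum(X)$. Indeed, if $E$ is semistable of phase $\phi$ and $\Hom(G,E[j])\neq0$, then Serre duality gives
\[
\phi_\sigma^-(G)\leq\phi+j\leq\phi_\sigma^+(G\otimes\omega_X[\dim X]).
\]
So $|\chi(G,E)|$ is at most a constant multiple of $|Z_\sigma(E)|$. Moreover, the image of $Z_\sigma$ is discrete. Hence $\sys(\sigma)>0$, and by \cite[Prop.~5.0.1]{AP06} the heart $\cP_\sigma(\phi,\phi+1]$ is noetherian whenever $\phi$ lies in the dense set
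\[
I:=\{\phi\in\R : e^{i\pi\phi}\in\R_{>0}\cdot\Q(i)\}.
\]

An exact functor is \emph{conservative} if it kills no nonzero object.

\begin{lem}\label{l-phase}
Let $F$ be a conservative exact functor between triangulated categories with pre-stability conditions $\sigma$ and $\tau$. Suppose $0\leq\eta<\frac12$ and $F(\cP_\sigma(\phi))\subset\cP_\tau[\phi-\eta,\phi+\eta]$ for all $\phi$. Then $|\phi_\sigma^\pm(E)-\phi^\pm_\tau(FE)|\leq\eta$ for all $E\neq0$.
\end{lem}

\begin{proof}
Set $\phi=\phi^+_\sigma(E)$. Clearly $\phi^+_\tau(FE)\leq\phi+\eta$. Let $E_1\to E\to E_2$ be the triangle in which $E_1$ is the first HN factor. Since $\phi-\eta>\phi+\eta-1$, we have $\Hom(FE_1,FE_2[-1])=0$. As $FE_1\neq0$, the map $FE_1\to FE$ is nonzero, so $\phi^+_\tau(FE)\geq\phi-\eta$. The argument for $\phi^-$ is dual.
\end{proof}

\subsection{Families of polarized categories}

The only families that we need are derived categories of smooth projective families, so we recall the definition in that case.

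\begin{defn}\label{d-pol}
Let $\cX\to B$ be a smooth projective morphism of smooth varieties. A \emph{polarization} of $\Db(\cX)$ over $B$ is a stability condition over $B$ in the sense of \cite[Defs.~20.5 and 21.15]{BLM21}, whose central charges have the form $Z_s=\chi(\xi|_{X_s},-)$ for a class $\xi\in K_0(\cX)\otimes\C$. Thus it is a collection of stability conditions $\sigma_s$ on $\Db(X_s)$ with these central charges, one for each point $s\in B$, such that
\begin{enumerate}
\item geometric stability is open in families of objects over any $B$-scheme;
\item over each Dedekind scheme $C$ essentially of finite type over $B$, the $\sigma_s$ are induced by an HN structure on $\Db(\cX_C)$;
\item the support property holds uniformly in $s$, with respect to a lattice of finite rank; and
\item geometrically stable objects of fixed class and phase are bounded.
\end{enumerate}
\end{defn}

The condition on $\xi$ is the analogue of asking that an ample class come from the total space. It prevents one from changing the central charge on classes that exist on only one fiber.

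To check (2), we will use the following criterion.

\begin{thm}[{\cite[Thm.~18.7]{BLM21}}]\label{t-HN}
Let $\cA_C$ be the heart of a bounded $C$-local t-structure on $\Db(\cX_C)$, with a stability function over $C$. Suppose that lying in the fiberwise heart is an open condition in all families of objects, that semistability is open, and that the stability functions on the generic and closed fibers have the HN property. Then these data define an HN structure over $C$.
\end{thm}

An admissible stability condition on a variety $W$ induces a stability condition on $W_K$ for every field extension $K/\C$, with the same support property \cite[Thm.~14.17]{BLM21}. The phases below are taken with respect to these base changes.

\begin{thm}[{\cite[Thm.~2.35 and Prop.~2.38]{HLR25}}]\label{t-HLR}
Fix an admissible stability condition on a smooth projective variety $W$.
\begin{enumerate}
\item For each $c\in\R$, the conditions $\phi^+\leq c$ and $\phi^-\geq c$ are open in families of objects of $\Db(W)$.
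\item The semistable objects of a fixed class and phase form an algebraic stack of finite type, which has a proper good moduli space.
\end{enumerate}
\end{thm}

\subsection{Stability conditions on projective space}

Let $J$ be an elliptic curve, and let $H$ be the divisor on $J^r$ given by the sum of the pullbacks of the origin. Write $[k]\colon J^r\to J^r$ for multiplication by $k$, and $q\colon J^r\to\bP^r$ for the quotient by $\{\pm1\}^r\rtimes S_r$. Then $q^*\cO(1)$ is numerically equivalent to $2H$. Let $\Stab_\Lambda(J^r)$ be the space of stability conditions with the support property for the lattice $\Lambda=\Knum(J)^{\otimes r}$.

The following statements are contained in \cite{Li26}, where (1) and (2) are attributed to earlier work of Y.~Liu, Fu--Li--Zhao, and Li--Macr\`i--Perry--Stellari--Zhao.

\begin{thm}\label{t-Li}
\leavevmode
\begin{enumerate}
\item For any element of $\Stab_\Lambda(J^r)$, all skyscraper sheaves are stable of the same phase. The element is determined by this phase and its central charge.
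\item For $(a,b)\in\Q_{>0}\times\Q$, there is $\sigma^{a,b}\in\Stab_\Lambda(J^r)$ with central charge $Z^{a,b}=-\int e^{-(b+ia)H}\operatorname{ch}$ for which skyscraper sheaves have phase $1$.
\item If $\cL$ is a line bundle numerically equivalent to $H$, then $\sigma^{a,b}\otimes\cL=\sigma^{a,b+1}$. The functor $[k]_*$ maps $\cP^{k^2a,k^2b}(\phi)$ to $\cP^{a,b}(\phi)$ and preserves central charges. The functor $[k]^*$ maps $\cP^{a,b}(\phi)$ to $\cP^{k^2a,k^2b}(\phi)$ and multiplies central charges by $k^{2r}$.
\item The categories $\{G: q^*G\in\cP^{a,b}(\phi)\}$ and the central charge $Z^{a,b}\circ q^*$ form a stability condition on $\bP^r$.
\end{enumerate}
\end{thm}

The next proposition is essentially due to \cite{Li26,LLL26}. We derive the form that we need from Theorem \ref{t-Li}.

\begin{prop}\label{p-tau}
For every $\varepsilon>0$, there is an admissible stability condition $\tau$ on $\bP^r$ such that $d(\tau,\tau\otimes\cO(1))\leq\varepsilon$ and skyscraper sheaves are semistable of phase $1$.
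\end{prop}

\begin{proof}
By Bridgeland's deformation theorem and Theorem \ref{t-Li}(1), we have $\sigma^{1,b}\to\sigma^{1,0}$ as $b\to0$. Applying Lemma \ref{l-phase} to $[k]_*$ gives
\[
d(\sigma^{k^2,0},\sigma^{k^2,1})\leq d(\sigma^{1,0},\sigma^{1,1/k^2}).
\]
Fix $k$ for which this is at most $\min\{\varepsilon/2,1/3\}$, and let $\tau$ be the stability condition on $\bP^r$ induced by $\sigma^{k^2,0}$. All assertions except the mass-Hom bound follow at once.

Let $\cL\equiv H$, and let $G$ be $\sigma^{k^2,0}$-semistable. By \eqref{e-thin} and the support property, the mass of $G\otimes\cL^{\pm1}$ is at most a constant multiple of the mass of $G$. By subadditivity, this holds for all $G$. So tensoring with a fixed line bundle numerically equivalent to a multiple of $H$ increases $\sigma^{k^2,0}$-mass by a bounded factor. Using $[k]^*$, we see that the same is true for $\sigma^{1,0}$.

Choose $r$ members of $|3H|$ meeting transversally in a finite set that contains the origin $e$. Their Koszul complex shows that
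\[
\dim H^*(G|_e)=\mass_{\sigma^{1,0}}(G\otimes\cO_e)\leq c\cdot\mass_{\sigma^{1,0}}(G)
\]
for a constant $c$ and all $G$, where $G|_e$ is the derived fiber. The Fourier--Mukai transform $\Phi$ of $J^r$ acts on $\Lambda$ and multiplies $Z^{1,0}=-(\deg-i\operatorname{rk})^{\otimes r}$ by a fourth root of unity. By Theorem \ref{t-Li}(1), it takes $\sigma^{1,0}$ to a rotation of itself, so it preserves mass. As $\Phi(G)|_e=R\Gamma(G)$, we get
\[
\dim H^*(J^r,G)\leq c\cdot\mass_{\sigma^{1,0}}(G).
\]
Twisting gives a mass-Hom bound for each $\cO(jH)$, and these line bundles generate. Thus $\sigma^{1,0}$ has a mass-Hom bound.

The bound passes to $\sigma^{k^2,0}$ by the adjunction between $[k]^*$ and $[k]_*$. It then passes to $\tau$, since $\Hom(G,E)$ is a direct summand of $\Hom(q^*G,q^*E)$.
\end{proof}

\section{Stability conditions from tilting bundles}\label{s-tilting}

In this section, we lift stability conditions from $\bP^r$ along a morphism that need not be finite.

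\subsection{Setup}

Let $W$ be a smooth projective variety and $\pi\colon W\to\bP^r$ a morphism. A vector bundle $M$ on $W$ is \emph{$\pi$-tilting} if $R^j\pi_*\cEnd(M)=0$ for $j>0$ and the functor
\[
F_M=\pi_*(M^\vee\otimes-)\colon\Dqc(W)\to\Dqc(\bP^r)
\]
is conservative.

\begin{thm}\label{t-lift}
Let $M$ be $\pi$-tilting, and let $\tau=(\cP,Z_\tau)$ be an admissible stability condition on $\bP^r$. Suppose that $0<\delta\leq\frac1{100}$ and
\begin{equation}\label{e-almost}
\pi_*\cEnd(M)\otimes\cP(>\phi)\subset\cP(>\phi-\delta)\quad\text{for all }\phi.
\end{equation}
Then there is an admissible stability condition $\rho$ on $W$ with central charge $Z=Z_\tau\circ F_M$ such that
\begin{equation}\label{e-compare}
|\phi_\rho^\pm(E)-\phi_\tau^\pm(F_ME)|\leq3\delta\quad\text{for all }0\neq E\in\Db(W).
\end{equation}
\end{thm}

For $\delta=0$, condition \eqref{e-almost} is Polishchuk's criterion \cite[\S2]{Pol07}, and one can simply pull back the slicing. For $\delta>0$, we first construct a family of t-structures by his method and then correct one of them by a tilt.

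Write $F=F_M$. Its left adjoint is $F^L=M\otimes\pi^*(-)$, and $FF^L=\pi_*\cEnd(M)\otimes-$. Since $F$ is conservative, $F^L(\bigoplus_{j=0}^r\cO(j))$ is a compact generator of $\Dqc(W)$. If $FE\in\Db(\bP^r)$, then $\RHom$ from this generator to $E$ has finite-dimensional total cohomology. Since $W$ is smooth and proper, this implies $E\in\Db(W)$ \cite[Lem.~2.8]{TV07}.

\subsection{A family of t-structures}

We write a t-structure as a pair consisting of an aisle and its right orthogonal.

\begin{lem}\label{l-tstr}
There are bounded t-structures $(\cU_\phi,\cV_\phi)$ on $\Db(W)$, for $\phi\in I$, such that $\cU_\phi$ decreases as $\phi$ increases, $\cU_{\phi+1}=\cU_\phi[1]$, and
\[
F(\cU_\phi)\subset\cP(>\phi-\delta),\qquad \cV_\phi=F^{-1}\cP(\leq\phi).
\]
\end{lem}

\begin{proof}
Let $(\widehat\cP(>\phi),\widehat\cP(\leq\phi))$ be the t-structure on $\Dqc(\bP^r)$ generated by $\cP(>\phi)$. It is the Ind-extension of the given t-structure on $\Db(\bP^r)$, and its truncation functors commute with filtered colimits \cite[Lem.~C.2.4.3]{Lur18}.

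Consider the t-structure on $\Dqc(W)$ generated by the compact objects $F^L\cP(>\phi)$. By adjunction, the orthogonal of its aisle is $F^{-1}\widehat\cP(\leq\phi)$. As $F$ preserves colimits, \eqref{e-almost} shows that $F$ maps the aisle into $\widehat\cP(>\phi-\delta)$.

Let $\phi\in I$ and $E\in\Db(W)$, and let $E'\to E\to E''$ be the truncation triangle. We must show that $FE'\in\Db(\bP^r)$. Take cohomology with respect to the Ind-extension of the t-structure with heart $\cP(\phi-\frac12,\phi+\frac12]$. Then $FE'$ lies in degrees $\leq0$ and $FE''$ lies in degrees $\geq0$. Therefore $FE'$ and $FE$ have the same truncation in degrees $\leq-1$, and $H^0(FE')$ is a subobject of $H^0(FE)$.

This subobject is a filtered colimit of objects of $\cP(\phi-\frac12,\phi+\frac12]$. That category is noetherian and contains $H^0(FE)$, so the images of these objects in $H^0(FE)$ stabilize. Hence $H^0(FE')$ lies in $\Db(\bP^r)$, and so does $FE'$. Thus the t-structure restricts to $\Db(W)$.

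It remains to check boundedness. Clearly $E\in\cV_\phi$ for $\phi\gg0$. For $\phi\ll0$, both $FE$ and $FE'[1]$ lie in $\cP(>\phi)$, and hence so does $FE''$. This forces $E''=0$, so $E\in\cU_\phi$.
\end{proof}

\begin{lem}\label{l-bound}
Let $\cA$ be the heart of a t-structure on $\Db(W)$ with $F(\cA)\subset\cP(\psi-1,\psi+1]$. Then $\Im(e^{-i\pi\psi}Z)$ is bounded above on the subobjects of any given $E\in\cA$.
\end{lem}

\begin{proof}
The function $\theta=\Im(e^{-i\pi\psi}Z_\tau)$ is nonnegative on the heart $\cP(\psi,\psi+1]$. With respect to this heart, objects of $F(\cA)$ have cohomology only in degrees $0$ and $1$. So $H^0\circ F$ is left exact on $\cA$, and for $E_1\subset E$ we get
\[
\theta(FE_1)\leq\theta(H^0(FE_1))\leq\theta(H^0(FE)).\qedhere
\]
\end{proof}

\subsection{Correcting the heart}

Consider the heart $\cH=\cU_{-1/2}\cap\cV_{1/2}$, which satisfies $F(\cH)\subset\cP(-\frac12-\delta,\frac12]$. For $\phi\in I\cap[-\frac12,\frac12]$, the pair $(\cH\cap\cU_\phi,\cH\cap\cV_\phi)$ is a torsion pair in $\cH$. As in King's stability \cite{Kin94}, set
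\begin{align*}
\cT&=\{E\in\cH:\Im Z(Q)>0\text{ for every nonzero quotient $Q$ of $E$}\},\\
\cF&=\{E\in\cH:\Im Z(E_1)\leq0\text{ for every subobject $E_1$ of $E$}\}.
\end{align*}

\begin{lem}\label{l-torsion}
The pair $(\cT,\cF)$ is a torsion pair in $\cH$. Its tilt $\cA=\langle\cF[1],\cT\rangle$ has the following properties.
\begin{enumerate}
\item $F(\cA)\subset\cP[-\delta,1+\delta]$.
\item $Z$ is a stability function on $\cA$.
\item For $\phi\in I\cap[\delta,1]$, the pair $(\cA\cap\cU_\phi,\cA\cap\cV_\phi)$ is a torsion pair in $\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\phi\in I\cap[\delta,\frac12]$, every nonzero object of $\cH\cap\cU_\phi$ has $\Im Z>0$. Hence $\cH\cap\cU_\phi\subset\cT$ and $\cF\subset\cV_\phi$. By density of $I$,
\begin{equation}\label{e-upper}
F(\cF)\subset\cP(\leq\delta).
\end{equation}
For $\phi\in I\cap[-\frac12,0)$, every nonzero object of $\cH\cap\cV_\phi$ has $\Im Z<0$. So if all quotients of $E\in\cH$ have $\Im Z\geq0$, then $E\in\cU_\phi$ for all such $\phi$, and
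\begin{equation}\label{e-lower}
FE\in\cP(\geq-\delta).
\end{equation}
Both estimates apply to an object of $\cF$ on which $\Im Z$ vanishes. Thus
\begin{equation}\label{e-real}
0\neq Q\in\cF\ \text{ and }\ \Im Z(Q)=0\quad\Longrightarrow\quad\Re Z(Q)>0.
\end{equation}

Clearly $\Hom(\cT,\cF)=0$. Let $E\in\cH$. The image of $Z$ is discrete, so by Lemma \ref{l-bound} with $\psi=0$, the function $\Im Z$ attains a maximum on the subobjects of $E$. By the same lemma with $\psi=\frac14$, the function $\Re Z$ is bounded below on the maximizers. Choose a maximizer $E_1$ with $\Re Z(E_1)$ minimal.

Then $E/E_1\in\cF$, and every quotient $Q=E_1/E_2$ has $\Im Z(Q)\geq0$. If equality holds, then $E_2$ is a maximizer and $Q\in\cF$, so $Q=0$ by \eqref{e-real} and the choice of $E_1$. Therefore $E_1\in\cT$, and $(\cT,\cF)$ is a torsion pair.

Statement (1) follows from \eqref{e-upper} and \eqref{e-lower}, and (2) follows from \eqref{e-real}. For (3), let $\cU$ be the aisle of $\cA$, which is generated under extensions by $\cU_{1/2}$ and $\cT$. By the first paragraph, $\cU_\phi\subset\cU$ for $\phi\geq\delta$. Also $\cH\cap\cV_0\subset\cF$, which gives $\cU\subset\cU_0$. Hence $\cU[1]\subset\cU_\phi\subset\cU$ for $\phi\in I\cap[\delta,1]$, and (3) follows.
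\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lift}]
Let $E\in\cA$. On the subobjects of $E$, the function $\Im Z$ lies between $0$ and $\Im Z(E)$, and $\Re Z$ is bounded below by Lemma \ref{l-bound} with $\psi=\frac12$. Since $Z$ has discrete image, the HN polygon of $E$ is polyhedral on the left. So $E$ has an HN filtration \cite[Prop.~3.3]{Bay19}, and $\rho=(\cA,Z)$ is a pre-stability condition.

Let $E\in\cA$ be semistable of phase $\psi\in(0,1]$. We claim that
\begin{equation}\label{e-ss}
FE\in\cP[\psi-3\delta,\psi+3\delta].
\end{equation}
If $\psi+2\delta\geq1$, the upper bound follows from Lemma \ref{l-torsion}(1). Otherwise, take $\phi\in I\cap[\psi+2\delta,1]$. A nonzero object of $\cA\cap\cU_\phi$ is mapped by $F$ into $\cP(\phi-\delta,1+\delta]$. This interval has length less than $1$, so the object has phase greater than $\phi-\delta>\psi$ and is not a subobject of $E$. By Lemma \ref{l-torsion}(3), $E\in\cV_\phi$. Letting $\phi$ decrease gives the upper bound.

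If $\psi\leq2\delta$, the lower bound follows from Lemma \ref{l-torsion}(1). Otherwise, take $\phi\in I\cap[\delta,\psi-\delta)$. A nonzero object of $\cA\cap\cV_\phi$ is mapped into $\cP[-\delta,\phi]$, so it has phase at most $\phi<\psi$ and is not a quotient of $E$. Hence $E\in\cU_\phi$, and $FE\in\cP(>\phi-\delta)$. Letting $\phi$ increase proves \eqref{e-ss}.

Now \eqref{e-compare} follows from Lemma \ref{l-phase}. For semistable $E$ and $G\in\Db(\bP^r)$, we obtain from \eqref{e-ss} and \eqref{e-thin} that
\[
\dim\Hom(F^LG,E)=\dim\Hom(G,FE)\leq c_G\mass_\tau(FE)\leq2c_G|Z(E)|.
\]
The objects $F^LG$ classically generate $\Db(W)$, so $\rho$ has a mass-Hom bound. Finally, $Z$ is a $\Q(i)$-linear combination of the functions $\chi(F^L\cO(j),-)$. Thus $\rho$ is admissible.
\end{proof}

\section{Restriction to a family of divisors}\label{s-family}

In this section, we pass from a stability condition on a fixed variety to a polarization of a family of divisors in it. The construction is Polishchuk's \cite{Pol07}, and pullbacks of relative stability conditions are treated in general in \cite[\S9]{LLL26}. We verify the case that we need.

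\begin{prop}\label{p-family}
Let $\rho$ be an admissible stability condition on a smooth projective variety $W$, and let $\cN$ be a line bundle with $d(\rho,\rho\otimes\cN)<1$. Let $B$ be a smooth curve, and let $\iota\colon\cX\hookrightarrow W\times B$ be a divisor which is smooth over $B$ and is cut out by a section of $\cN\boxtimes\cO_B$. Then
\[
\cP_{\sigma_s}(\phi)=\{E:\iota_{s*}E\in\cP_{\rho_{\kappa(s)}}(\phi)\},\qquad Z_s=Z_\rho\circ\iota_{s*}
\]
define a polarization $\sigma$ of $\Db(\cX)$ over $B$, with respect to the lattice $\Knum(W)$. Being semistable of a given phase is open in families, and $\sigma_s$ is admissible for closed points $s$.
\end{prop}

\begin{proof}
\emph{Step 1: t-structures.} Let $C\to B$ be either the spectrum of a field or an affine Dedekind scheme essentially of finite type. The base change of the t-structure $\cP_\rho(>0)$ to $W_C$ is generated in $\Dqc(W_C)$ by the pullbacks of the objects of $\cP_\rho(>0)$. It restricts to a bounded $C$-local t-structure on $\Db(W_C)$ \cite[Thms.~5.3, 5.7 and 14.17]{BLM21}.

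By hypothesis, tensoring with $\cN^{-1}[1]$ preserves the aisle. The triangle
\begin{equation}\label{e-triangle}
G\to\iota_*\iota^*G\to G\otimes\cN^{-1}[1]
\end{equation}
shows that $\iota_*\iota^*$ preserves it too. Hence $\iota_*$ is t-exact for the t-structure on $\Dqc(\cX_C)$ generated by the pullback of the aisle. Since $\iota_*$ is conservative and detects bounded coherent complexes, this t-structure restricts to a bounded one on $\Db(\cX_C)$. Its heart $\cA_C$ consists of the objects whose pushforward lies in the heart on $W_C$. This description is compatible with restriction to open subsets and to fibers. In particular, we get a $C$-local t-structure, also when $C$ is not affine.

Over a field, the same argument applies to every $\cP_\rho(>\phi)$. So the HN filtration of $\iota_{s*}E$ lifts to $E$, and $\sigma_s$ is a pre-stability condition. Its formation commutes with field extension. The support property is inherited from $\rho$, uniformly in $s$. If $Z_\rho=\chi(\xi,-)$ with $\xi\in K_0(W)\otimes\C$, then $Z_s=\chi(\xi|_{X_s},-)$.

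\medskip
\emph{Step 2: openness.} By Theorem \ref{t-HLR}(1), lying in the heart and being semistable of phase $\phi$ are open conditions on $W$, and hence on $\cX$.

Geometric stability is also open on $W$. Indeed, the geometric points of the good moduli spaces in Theorem \ref{t-HLR}(2) are S-equivalence classes. The strictly semistable locus is therefore the preimage of the union of the images of the direct sum maps between these spaces. The spaces are proper, and by the support property only finitely many maps occur, so this locus is closed.

It remains to show that, on a geometric fiber, a semistable object $E$ of phase $\phi$ is stable if and only if $\iota_*E$ is stable. For this it suffices to lift each subobject $G\subset\iota_*E$ in $\cP_\rho(\phi)$ to a subobject of $E$. Let $Q$ be the quotient, and let $f\colon G\otimes\cN^{-1}\to G$ be multiplication by the equation of the divisor. Its composition with $G\to\iota_*E$ vanishes, so $f$ factors through $Q[-1]$. Since $G\otimes\cN^{-1}\in\cP_\rho(>\phi-1)$, we get $f=0$.

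Thus \eqref{e-triangle} splits, and its last term has phases greater than $\phi$. Consequently, the last HN factor $G'$ of $\iota^*G$ has phase $\phi$, and $G\to\iota_*G'$ is an isomorphism. The adjoint map $\iota^*G\to E$ factors through $G'$ and gives the required subobject.

\medskip
\emph{Step 3: HN structures and boundedness.} Over a Dedekind scheme $C$, the class $\xi$ defines a central charge over $C$, by taking Euler characteristics on the generic fiber and alternating sums of lengths for torsion objects. It is a stability function on $\cA_C$, since it is one on each fiber. By Steps 1 and 2, Theorem \ref{t-HN} gives the required HN structure.

Let $G$ be a classical generator of $\Db(W)$. Its restriction generates each $\Db(X_s)$, and
\[
\Hom(\iota_s^*G,E[j])=\Hom(G,\iota_{s*}E[j]).
\]
For semistable $E$ of fixed class and phase, Theorem \ref{t-HLR}(2) shows that these groups have bounded dimension and vanish outside a fixed range of $j$. Such objects are bounded by \cite[Prop.~3.20]{TV07}. The same identity gives the mass-Hom bound on closed fibers.
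\end{proof}

\section{Non-separatedness}\label{s-proof}

In this section, we construct the example and prove the results stated in the introduction.

\subsection{The family}

Write $n=2\ell$ or $n=2\ell+1$, with $\ell\geq2$. Let $V=\C^{\ell+1}$, let $\bP^\ell$ be the space of lines in $V$, and let $W_\ell\to\bP^\ell$ be the bundle of lines in
\[
\cO\oplus\cO(-1)^{\oplus(\ell+1)}\subset\big(\C\oplus V^{\oplus(\ell+1)}\big)\otimes\cO.
\]
Use coordinates $(w:z)$ on $\bP(\C\oplus V^{\oplus(\ell+1)})$, where $z=(z_{jk})$ is a square matrix. The image $Y_\ell$ of $W_\ell$ in this space is the cone $\{\operatorname{rk}z\leq1\}$. The map $W_\ell\to Y_\ell$ contracts the section $\Sigma=\{z=0\}\cong\bP^\ell$ to the vertex and is an isomorphism elsewhere. If $L$ is the pullback of the hyperplane bundle, then
\[
\dim W_\ell=2\ell+1,\qquad\omega_{W_\ell}=L^{-(\ell+2)}.
\]

Let $g$ be a general form of degree $\ell+2$ in the square of the ideal $(z_{jk})$. For $t\in\mathbb{A}^1$, set
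\[
D_t=\big\{t\,w^{\ell+2}+w^{\ell+1}\operatorname{tr}(z)+g=0\big\}\subset W_\ell.
\]
Then $\Sigma\subset D_0$, and $\Sigma\cap D_t=\emptyset$ for $t\neq0$.

The divisor $D_0$ is smooth away from $\Sigma$ by Bertini's theorem. The open set $\{w\neq0\}$ is the total space of $\cO(-1)^{\oplus(\ell+1)}$. On it, $z_{jk}/w=x_jy_k$, where $x$ is the point of $\bP^\ell$ and the $y_k$ are fiber coordinates. The equation of $D_0$ is $\sum x_jy_j$ plus terms of order at least two in $y$. Since $x\neq0$, the divisor $D_0$ is also smooth along $\Sigma=\{y=0\}$.

Let $B\subset\mathbb{A}^1$ be the open neighborhood of $0$ over which $D_t$ is smooth. By adjunction, $\omega_{D_t}$ is trivial. The sequence $0\to\omega_{W_\ell}\to\cO_{W_\ell}\to\cO_{D_t}\to0$ shows that $D_t$ is connected and that $H^j(\cO_{D_t})=0$ for $0<j<2\ell$.

Let $A$ be a point if $n$ is even, and an elliptic curve if $n$ is odd. Set
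\[
W=W_\ell\times A,\qquad Y=Y_\ell\times A,\qquad X_t=D_t\times A.
\]
The $X_t$ form a smooth family $\cX\to B$ of $n$-folds with trivial canonical bundle. It is cut out in $W\times B$ by a section of $\cN\boxtimes\cO_B$, where $\cN=L^{\ell+2}\boxtimes\cO_A$ is pulled back from $Y$. Fix an embedding $Y\subset\bP^r$, and let
\[
\pi\colon W\to\bP^r,\qquad p\colon W\to\bP^\ell
\]
be the natural maps.

\subsection{Two tilting bundles}

The following lemma is a variant of known results on Mukai flops (see \cite{Har17}).

\begin{lem}\label{l-tilting}
The following bundles are $\pi$-tilting:
\[
M_0=p^*\Big(\cO\oplus\bigoplus_{j=1}^\ell\cO(j)\Big),\qquad
M'_0=p^*\Big({\textstyle\bigwedge^2}T_{\bP^\ell}\oplus\bigoplus_{j=1}^\ell\cO(j)\Big).
\]
\end{lem}

\begin{proof}
Both conditions can be checked locally on $Y$, and they are clear where $W\to Y$ is an isomorphism. The rest of $Y$ is covered by the affine open sets $\{w\neq0\}\times U$ with $U\subset A$ affine. The preimage of such a set is affine over $\bP^\ell$, and its structure sheaf pushes forward to a direct sum of line bundles $\cO(k)$ with $k\geq0$. Hence $p^*\cG$ is $\pi$-tilting as soon as $\cG$ generates $\Db(\bP^\ell)$ and $\cEnd(\cG)(k)$ has no higher cohomology for $k\geq0$.

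For $M_0$, this follows from Beilinson's theorem \cite{Bei78} and the cohomology of line bundles. For $M'_0$, generation follows from \eqref{e-koszul}, because $\ell\geq2$.

Set $\cG_2=\bigwedge^2T_{\bP^\ell}\cong\Omega^{\ell-2}(\ell+1)$. By Bott's formula, $\Omega^a(b)$ has no higher cohomology for $b\geq1$. Thus $\cG_2(k)$ has none for $k\geq-\ell$, and $\cG_2^\vee(k)$ has none for $k\geq1$. This handles the terms of the endomorphism bundle that involve $\cG_2$ once. For $\cEnd(\cG_2)(k)$ with $k\geq0$, tensor the Koszul resolution
\[
0\to{\textstyle\bigwedge^{\ell+1}}V^\vee\otimes\cO(-\ell-1)\to\cdots\to{\textstyle\bigwedge^3}V^\vee\otimes\cO(-3)\to\Omega^2\to0
\]
with $\cG_2(k)$. The only term of the resolution that can have higher cohomology is the leftmost one, when $k=0$. That term is $\Omega^{\ell-2}$, placed in homological degree $\ell-2$, and its cohomology lies in degree $\ell-2$. So it contributes only to $H^0$.
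\end{proof}

For a positive integer $c$, define
\begin{align*}
M&=p^*\cO(1)\oplus p^*\Big(\cO\oplus\big({\textstyle\bigwedge^2}V\otimes\cO(2)\big)\oplus\bigoplus_{j=2}^\ell\cO(j)\Big)^{\oplus c},\\
M'&=p^*\cO(1)\oplus p^*\Big({\textstyle\bigwedge^2}T_{\bP^\ell}\oplus\big(V\otimes\cO(1)\big)\oplus\bigoplus_{j=2}^\ell\cO(j)\Big)^{\oplus c}.
\end{align*}
These have the same summands as $M_0$ and $M'_0$, respectively, with different positive multiplicities. In particular, they are $\pi$-tilting. The summand $p^*\cO(1)$ occurs exactly once in $M$, whereas every summand of $M'_0$ occurs at least $c$ times in $M'$. By \eqref{e-koszul},
\begin{equation}\label{e-class}
[M]=[M']\quad\text{in }K_0(W).
\end{equation}

The next lemma will compare the two bundles away from $\Sigma$, uniformly in the fiber.

\begin{lem}\label{l-res}
Let $S$ be a quasi-projective variety with an ample line bundle $\cO(1)$. Let $\cG\neq0$ and $\cG'$ be vector bundles on $S$, and let $e\geq1$. There is a complex $K^\bullet$ in degrees $[-e,0]$, whose terms are finite direct sums of twists $\cG(j)$, with the following property. For every morphism $h\colon X\to S$ from a smooth projective variety of dimension at most $e$, the bundle $h^*\cG'$ is a direct summand of $h^*K^\bullet$ in $\Db(X)$.
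\end{lem}

\begin{proof}
Every vector bundle on $S$ is a quotient of a direct sum of copies of $\cG(j)$ for $j\ll0$, and the kernel is again a vector bundle. So there is an exact sequence of vector bundles
\[
0\to\mathcal{R}\to K^{-e}\to\cdots\to K^0\to\cG'\to0
\]
with $K^\bullet$ of the required form. It remains exact on $X$. The obstruction to splitting $h^*K^\bullet\to h^*\cG'$ lies in $\Ext_X^{e+1}(h^*\cG',h^*\mathcal{R})=0$.
\end{proof}

\subsection{Proof of non-separatedness}

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1: choice of constants.} Let $\cX^\circ$ be the restriction of $\cX$ to the affine curve $B\setminus0$. It embeds in $\bP^r\times(B\setminus0)$, so the pullback of $\cO(1)$ is ample on $\cX^\circ$. Fix the following finitely many complexes:
\begin{enumerate}
\item[(a)] finite resolutions of the sheaves $\pi_*\cEnd(M_0)$ and $\pi_*\cEnd(M'_0)$ by direct sums of line bundles on $\bP^r$;
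\item[(b)] the complexes of Lemma \ref{l-res} for $S=Y$, $e=\dim W$ and $\cG=\cO_Y$, where $\cG'$ is either of the two line bundles that pull back to $\cN^{\pm1}$;
\item[(c)] the complexes of Lemma \ref{l-res} for $S=\cX^\circ$ and $e=n$, where $(\cG,\cG')$ is the pullback of $(M_0^\vee,M_0'^\vee)$ or of $(M_0'^\vee,M_0^\vee)$.
\end{enumerate}
Let $k\geq1$ bound the absolute values of all twists that occur. Set $\delta=\frac1{100}$, and let $\tau$ be given by Proposition \ref{p-tau} with $\varepsilon=\delta/k$. Then
\begin{equation}\label{e-twist}
\phi_\tau^-\big(G(j)[a]\big)\geq\phi^-_\tau(G)-\delta\quad\text{for }G\neq0,\ |j|\leq k,\ a\geq0.
\end{equation}
Let $\mu=|Z_\tau(\cO_y)|$ for a point $y\in\bP^r$. None of these choices involves $c$. We now fix an integer
\[
c\geq4\lambda\mu/\sys(\tau)
\]
and use it to define $M$ and $M'$.

\medskip
\emph{Step 2: the two polarizations.} The sheaf $\pi_*\cEnd(M)$ is a direct summand of a direct sum of copies of $\pi_*\cEnd(M_0)$, and likewise for $M'$. So (a) and \eqref{e-twist} give \eqref{e-almost} for both bundles. Let $\rho$ and $\rho'$ be the stability conditions on $W$ provided by Theorem \ref{t-lift}. They have the same central charge, by \eqref{e-class}. The largest and smallest phases of a direct sum do not depend on multiplicities, so
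\begin{equation}\label{e-reduced}
|\phi^\pm_\rho(E)-\phi^\pm_\tau(F_{M_0}E)|\leq3\delta,\qquad
|\phi^\pm_{\rho'}(E)-\phi^\pm_\tau(F_{M'_0}E)|\leq3\delta.
\end{equation}

By (b), the object $F_{M_0}(E\otimes\cN^{\pm1})$ is a direct summand of an iterated extension of objects $F_{M_0}(E)(j)[a]$ with $|j|\leq k$ and $a\geq0$. Together with \eqref{e-twist} and \eqref{e-reduced}, this gives
\[
\phi^-_\rho(E\otimes\cN^{\pm1})\geq\phi^-_\rho(E)-7\delta.
\]
Hence $d(\rho,\rho\otimes\cN)\leq7\delta<1$, and the same holds for $\rho'$. Proposition \ref{p-family} now yields polarizations $\sigma$ and $\sigma'$ of $\Db(\cX)$ over $B$. They satisfy (1).

\medskip
\emph{Step 3: the fibers over $B\setminus0$.} Let $t\neq0$ be a closed point and $0\neq E\in\Db(X_t)$. By (c), the object $F_{M'_0}(\iota_{t*}E)$ is a direct summand of an iterated extension of objects $F_{M_0}(\iota_{t*}E)(j)[a]$ with $|j|\leq k$ and $a\geq0$. The same is true with $M_0$ and $M'_0$ exchanged. From \eqref{e-twist} and \eqref{e-reduced} we obtain
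\[
|\phi^-_{\sigma_t}(E)-\phi^-_{\sigma'_t}(E)|\leq7\delta.
\]
So $d(\sigma_t,\sigma'_t)<1$. The central charges agree, and therefore $\sigma_t=\sigma'_t$.

An object on the generic fiber spreads out over an open subset of $B$. By openness, it is semistable of phase $\phi$ if and only if its restrictions to almost all closed fibers are. Thus $\sigma$ and $\sigma'$ also agree on the generic fiber, which proves (2).

\medskip
\emph{Step 4: the central fiber.} The collection $\cO,\dots,\cO(\ell)$ on $\bP^\ell$ is full and exceptional. Its dual collection contains an object $R$ with
\[
\RHom(\cO(1),R)=\C,\qquad\RHom(\cO(j),R)=0\quad\text{for }j=0,2,\dots,\ell.
\]
Choose a point $a\in A$, and let $E_0$ be the pushforward of $R$ along $\bP^\ell\cong\Sigma\times\{a\}\subset X_0$. The map $\pi$ contracts $\Sigma\times\{a\}$ to a point $y$, and $p^*\cO(1)$ occurs once in $M$. Therefore
\[
F_M(\iota_{0*}E_0)\cong\cO_y.
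\]
This sheaf is $\tau$-semistable of phase $1$. By \eqref{e-compare}, the $\sigma_0$-phases of $E_0$ lie in $[1-3\delta,1+3\delta]$. So \eqref{e-thin} gives
\[
\sys(\sigma_0)\leq\mass_{\sigma_0}(E_0)\leq2\mu.
\]

On the other hand, let $E\neq0$ be $\sigma'_0$-semistable. The object $F_{M'}(\iota_{0*}E)$ is nonzero. Every summand of $M'_0$ occurs at least $c$ times in $M'$, so $F_{M'}(\iota_{0*}E)$ has a direct summand $G^{\oplus c}$ with $G\neq0$. By \eqref{e-compare} and \eqref{e-thin},
\[
|Z_{\sigma'_0}(E)|\geq\tfrac12\mass_\tau\big(F_{M'}(\iota_{0*}E)\big)\geq\tfrac c2\sys(\tau)\geq2\lambda\mu.
\]
Hence $\sys(\sigma'_0)\geq\lambda\sys(\sigma_0)$. The systole of $\sigma_0$ is positive by admissibility, so (3) holds.

Finally, suppose that an autoequivalence takes $\sigma_0$ to a translate of $\sigma'_0$ under the $\C$-action, and let $u\in\C^*$ be the corresponding rescaling of the central charge. Multiplication by $u$ maps the common image of the two central charges onto itself. That image is a nonzero discrete subgroup of $\C$, so $|u|=1$. The systoles are then equal, which contradicts (3).
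\end{proof}

\begin{proof}[Proof of Corollary \ref{c-main}]
Let $\fM_n\to Q$ be a natural transformation to a separated algebraic space. The families $(\Db(\cX),\sigma)$ and $(\Db(\cX),\sigma')$ define two morphisms $B\to Q$. They agree on $B\setminus0$, and hence on $B$. So the non-isomorphic polarized categories $(\Db(X_0),\sigma_0)$ and $(\Db(X_0),\sigma'_0)$ have the same image. Both families belong to the subfunctor in the last assertion.
\end{proof}

\begin{rem}\label{r-perturb}
Both polarizations have the support property for $\Knum(W)$. By \cite[Thm.~22.2]{BLM21}, every sufficiently small deformation of their common central charge lifts to both of them. The deformed polarizations still agree over $B\setminus0$ by \cite[Lem.~6.4]{Bri07}, and their systoles at $0$ remain different by continuity. So the failure of separatedness occurs for an open set of central charges.
\end{rem}

\begin{rem}\label{r-good}
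If $n$ is even, then $\mathrm{HH}^1(X_0)=H^1(\cO_{X_0})\oplus H^0(T_{X_0})=0$. For a Calabi--Yau category, $\mathrm{HH}^1$ is isomorphic to a Hochschild homology group, whose dimension is constant in smooth proper families \cite{Mat20}. So no Calabi--Yau category deformation equivalent to $\Db(X_0)$ has infinitesimal automorphisms. On an algebraic moduli stack of finite type for such categories, a good moduli space would therefore be a coarse moduli space. If the stack contains our two families, this space cannot be separated.
\end{rem}

\end{document}
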